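\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\lt}{\text{l\'et}}
\newcommand{\up}{{\Uparrow}}
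\newcommand{\down}{{\Downarrow}}
\newcommand{\LCoh}{\mathcal{L}\mathrm{Coh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\supp}{supp}

\title{Logarithmic Coherent Sheaves over an Arbitrary Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the base rings over which logarithmic coherent sheaves form an abelian category. They are exactly the rings over which finitely generated polynomial ideals have finite Gr\"obner bases for every monomial order. In particular, the category is abelian on every locally Noetherian fine and saturated logarithmic scheme, with no ground field, and on every one of finite presentation over $\cO_{\mathbb{C}_p}$. The corresponding statement fails over every valuation ring of rational rank at least two.

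We also determine, in all characteristics, the proper morphisms of Noetherian logarithmic schemes along which pushforward preserves coherence. In characteristic $p$ the criterion excludes nodal curves over a logarithmic point, but coherence is always restored by a Kummer base change.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Dell, Hu, Kennedy-Hunt, Manali Rahul, and Schimpf \cite{DHKMS} collect the coherent sheaves on all logarithmic alterations of a fine and saturated logarithmic scheme $X$ into a single category $\LCoh(X)$. Its objects, the \emph{logarithmic coherent sheaves}, are the modules on the full logarithmic \'etale site that are locally of finite presentation. Their main result \cite[Theorem A]{DHKMS} concerns a Noetherian $X$ over a field. It says that $\LCoh(X)$ is abelian, and that each object comes from a coherent sheaf on some logarithmic alteration. In characteristic zero they also prove that proper pushforward preserves coherence \cite[Theorem E]{DHKMS}.

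Arithmetic degenerations do not live over a field, and those of $p$-adic Hodge theory are often not Noetherian. This raises the following question.
\begin{center}
\fbox{Over which rings do logarithmic coherent sheaves form an abelian category?}
\end{center}
For schemes, the answer is the class of rings whose polynomial algebras are all coherent. We show that the logarithmic answer is a strictly smaller class, described by Gr\"obner bases.

\subsection{The abelian category}
Given a monomial order on $R[x_1,\dots,x_n]$ and an ideal $I$, let $\LT(I)$ be the ideal generated by the leading terms of elements of $I$, coefficients included. We call $R$ \emph{fully Gr\"obner} if $\LT(I)$ is finitely generated for all $n$, all monomial orders, and all finitely generated $I$. A scheme is \emph{fully Gr\"obner} if it has an open cover by spectra of such rings. Every locally Noetherian scheme is an example.

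An \emph{order cone} is the monoid $W$ of non-negative elements for a total order on a group $\Z^n$. We write $\up F$ for the logarithmic \'etale sheaf attached to a sheaf $F$ on a logarithmic alteration; see Section \ref{sec:updown}.

\begin{maintheorem}\label{thm:A}
The following conditions on a ring $R$ are equivalent.
\begin{enumerate}
\item\label{A1} The ring $R$ is fully Gr\"obner.
\item\label{A2} The ring $R[y_1,\dots,y_m][W]$ is coherent for every $m$ and every order cone $W$.
\item\label{A3} For every fine and saturated logarithmic scheme $X$ locally of finite presentation over $R$, the sheaf of rings $\cO_{X_\lt}$ is coherent.
\item\label{A4} For every such $X$, the category $\LCoh(X)$ is abelian.
\end{enumerate}
Moreover, let $X$ be fully Gr\"obner, quasi-compact, and quasi-separated. An $\cO_{X_\lt}$-module lies in $\LCoh(X)$ if and only if, Zariski locally on $X$, it is $\up F$ for a finitely presented sheaf $F$ on a logarithmic alteration. No localization is needed if all closed points of $X$ have the same residue characteristic.
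\end{maintheorem}

For Noetherian $X$ over a field this recovers \cite[Theorem A]{DHKMS}. The Zariski localization cannot be omitted in general; see Example \ref{ex:global}.

\subsection{Valuation rings}
Polynomial algebras over a valuation ring are always coherent \cite[Theorem 7.3.3]{Glaz}. The conditions of Theorem \ref{thm:A}, however, depend on the value group.

\begin{maintheorem}\label{thm:B}
\leavevmode
\begin{enumerate}
\item\label{B1} The class of fully Gr\"obner rings is closed under finitely presented algebras and under filtered colimits with flat transition maps.
\item\label{B2} A valuation ring $V$ of rank one is fully Gr\"obner if and only if $V/c$ is so for every nonzero $c$. This holds whenever the fraction field has a dense subfield algebraic over a discretely valued subfield. Examples are $\cO_{\mathbb{C}_p}$ and its tilt.
\item\label{B3} A valuation ring of rational rank at least two is never fully Gr\"obner.
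\end{enumerate}
\end{maintheorem}

One case of this classification is left open. We do not know whether every valuation ring with value group contained in $\Q$ is fully Gr\"obner.

\subsection{Proper pushforward}
For a morphism $f\colon X\to Y$, let $\cQ_f$ be the cokernel of $f^{-1}\bM_Y^\gp\to\bM_X^\gp$. We call $f$ \emph{tame} if, at each geometric point $x$ of characteristic $p>0$, either $\bM_{Y,f(x)}=0$ or $\cQ_{f,x}$ is finite of order prime to $p$. In characteristic zero every morphism is tame. If $Y$ has a sharp chart $P$, we write $Y_n$ for its base change along $P\subset\frac1nP$.

\begin{maintheorem}\label{thm:C}
Let $f\colon X\to Y$ be a proper morphism of finite presentation between fine and saturated logarithmic schemes, with $Y$ fully Gr\"obner.
\begin{enumerate}
\item\label{C1} Let $\cF\in\LCoh(X)$. Strict \'etale locally on $Y$, there are a chart and an integer $n\geq1$, not necessarily invertible, such that the pullback of $\cF$ to $X\times_YY_n$ has all its higher direct images in $\LCoh(Y_n)$.
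\item\label{C2} If $f$ is tame, then every $R^if^\lt_*$ carries $\LCoh(X)$ into $\LCoh(Y)$.
\item\label{C3} Conversely, if $Y$ is locally Noetherian and $f^\lt_*$ carries $\LCoh(X)$ into $\LCoh(Y)$, then $f$ is tame.
\end{enumerate}
\end{maintheorem}

At a node of a logarithmically smooth curve, $\cQ_f$ has rank one. So the hypothesis on the characteristic in \cite[Theorem E]{DHKMS} cannot be dropped, even for saturated and logarithmically smooth curves. On the other hand, the morphism from $X$ to its underlying scheme is always tame. Hence the logarithmic \'etale sheafification of $\cO_X$ is a finitely presented $\cO_X$-module whenever $X$ is fully Gr\"obner. This extends the answer to \cite[Question 1.7.1]{MW} given over a field in \cite[Corollary D]{DHKMS}.

\subsection{Origin of the methods}
Static sheaves, their descent properties, and the descending induction of Section \ref{sec:saturated} are taken from \cite{DHKMS}. They go back to Gabber's toric flatness; see \cite{Thompson}, and \cite{Lodh} for analogues of Lemmas \ref{lem:static} and \ref{lem:chart}. The Gabber--Thompson flattening theorem \cite[Theorem 3.3.4]{Thompson} already holds over any Noetherian ring, and yields the Noetherian case of Proposition \ref{prop:statify}. We prove that proposition directly from Gr\"obner bases, using compactness of the space of orders as in \cite{Sikora}. Over a field, Gr\"obner theory is used to compute statifications in \cite[Theorem C]{DHKMS}. That it also gives a necessary condition is the new point of Theorem \ref{thm:A}.

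The term \emph{Gr\"obner ring} is often reserved for the lexicographic order. The condition for all rational orders reduces to that case and holds over every valuation ring of rank one \cite{Zheng}. Yengui \cite{Yengui} found that it can fail for an irrational order, and Theorem \ref{thm:B}\eqref{B3} is a version of his counterexample. The proof of Theorem \ref{thm:B}\eqref{B2} starts from Gr\"obner bases over valued fields \cite[\S\S2.4--2.5]{MS}, and ends with a bounded torsion argument familiar from formal geometry \cite{FK}.

\subsection*{Conventions}
We shorten logarithmic to log. Log schemes, charts, and fibre products are fine and saturated (fs), and so are monoids denoted $P$ or $Q$. Properties such as proper or Noetherian refer to underlying schemes. The topology of $X_\lt$ is generated by Kummer \'etale covers and log blow-ups. By \cite[Proposition 3.9]{Nakayama}, as corrected in \cite{HS}, this is the topology used in \cite{DHKMS}, and quasi-compact log schemes are quasi-compact for it. A single letter $y$ in $R[y]$ may stand for finitely many variables. The monomial of $u$ in a monoid algebra is $t^u$.

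\section{Logarithmic alterations and logarithmic \'etale sheaves}

\subsection{Charts and covers}
Let $X=\Spec(P\to A)$. For a homomorphism $P\to Q$ and a $\Z[P]$-module $M$, put
\[
M_Q=M\otimes_{\Z[P]}\Z[Q],\qquad X_Q=\Spec(Q\to A_Q).
\]
A \emph{standard object} over $X$ is a log scheme $\Spec(Q\to B)$, where $P\to Q$ is injective, $Q^\gp/P^\gp$ is finite of order invertible in $B$, and $B$ is \'etale over $A_Q$. By Kato's criterion \cite[Theorem IV.3.3.1]{Ogus}, each object of $X_\lt$ has a strict \'etale cover by standard objects.

For a rational cone $\tau\subset P^\vee=\Hom(P,\R_{\geq0})$, let $P_\tau$ consist of the elements of $P^\gp$ that are non-negative on $\tau$. Strict \'etale locally on $X$, a log blow-up is glued from the $X_{P_\tau}$, with $\tau$ running through a subdivision of $P^\vee$. Cutting $P^\vee$ by finitely many hyperplanes $u^\perp$ gives a log blow-up.

If $P$ is sharp and $n$ is invertible, then $X_n\to X$ is a finite Kummer \'etale torsor under $\Hom(P^\gp,\mu_n)$. It is a strict \'etale cover of the root stack $\sqrt[n]{X}$.

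\begin{lemma}\label{lem:saturate}
Let $g\colon U\to X$ be a morphism with $U$ quasi-compact.
\begin{enumerate}
\item\label{S1} The base change of $g$ along some log blow-up of $X$ is integral.
\item\label{S2} If $g$ is integral and $X$ has a sharp chart, then the base change of $g$ to some $X_n$ is saturated.
\item\label{S3} Suppose $g$ is integral or Kummer and $n$ kills $\cQ_g$. Then the base change of $g$ to $X_n$ is strict, for any sharp chart. If $n$ is invertible, so is the base change to $\sqrt[n]{X}$.
\end{enumerate}
An integer that kills $\cQ_g$ continues to do so after any base change.
\end{lemma}
\begin{proof}
Part \eqref{S1} is the global integralization theorem of \cite{HS}, and \eqref{S2} is \cite[Theorem II.3.4]{Tsuji}. In \eqref{S3} the morphism is exact, so on stalks $\bM_X\subset\bM_U\subset\frac1n\bM_X$. The saturated pushout of $\bM_U$ and $\frac1n\bM_X$ is then the product of $\frac1n\bM_X$ and a finite group. Finally, the cokernel for a base change of $g$ is a quotient of the pullback of $\cQ_g$.
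\end{proof}

\subsection{The up and down functors}\label{sec:updown}
For a quasi-coherent sheaf $F$ on $X$, let $F_U$ be its pullback to $U\in X_\lt$, and let $\up F$ be the sheafification of $U\mapsto\Gamma(U,F_U)$. The structure sheaf is $\cO_{X_\lt}=\up\cO_X$.

A \emph{log alteration} $\cX\to X$ is a composite of log modifications and root stacks of invertible order. It induces an equivalence of ringed log \'etale topoi \cite[\S1.2]{DHKMS}. So $\up F$ also makes sense for $F$ on $\cX$. The functor $\up$ is left adjoint to the restriction $\down$ from $X_\lt$ to the strict \'etale site of $\cX$. Being right exact, it takes finitely presented sheaves to $\LCoh(X)$.

\subsection{Points}\label{sec:points}
Let $X=\Spec(P\to A)$ with $P$ sharp, and let $W\supset P$ be an order cone in $G=P^\gp$. Write $\overline W$ for the non-negative elements of $G\otimes\Q$. Let $s$ be a geometric point of $\Spec A_{\overline W}$, of characteristic $p\geq0$. Put $W_{(p)}=\overline W\cap(G\otimes\Z_{(p)})$, where $\Z_{(0)}=\Q$.

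A \emph{neighbourhood} of $s$ is a standard object $\Spec(Q\to B)$ with $P\subset Q\subset W_{(p)}$, together with a lift to $\Spec B$ of the image of $s$ in $\Spec A_Q$. The neighbourhoods form a cofiltered system.

\begin{lemma}\label{lem:points}
The functor $\cF\mapsto\cF_s=\varinjlim\cF(U)$, with $U$ running over the neighbourhoods of $s$, is a point of the log \'etale topos. The stalk $\cO_s$ of the structure sheaf is the strict localization of $A_{W_{(p)}}$ at $s$. Both $A_{W_{(p)}}$ and $A_{\overline W}$ are faithfully flat over $A_W$.
\end{lemma}
\begin{proof}
Given a generating cover of a neighbourhood $U=\Spec(Q\to B)$, we must find a smaller neighbourhood that factors through one of its members. This is clear for strict \'etale covers. A log blow-up is locally the blow-up of an ideal of $Q$. The chart attached to the least generator of this ideal has its monoid inside $W_{(p)}$. For a Kummer \'etale cover, take a member that meets the image of $s$. After shrinking, it becomes strict \'etale over $U_n$ for some $n$ prime to $p$, by Lemma \ref{lem:saturate}\eqref{S3}, and then $s$ lifts to it.

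Stalks are unchanged by sheafification, which gives $\cO_s$. As $\Z[W]$-modules, $\Z[W_{(p)}]$ and $\Z[\overline W]$ decompose according to cosets of $G$. Each summand is a filtered union of free modules of rank one, and one summand is $\Z[W]$. This proves faithful flatness.
\end{proof}

\section{Static modules}

\subsection{Definition and functoriality}
A subset $E$ of a group containing $P$ is \emph{$P$-stable} if $P+E\subset E$. In that case $\Z[E]$ is a $\Z[P]$-module. The following is the chart criterion of \cite[\S2.2]{DHKMS}, written over $\Z$.

\begin{definition}
A $\Z[P]$-module $M$ is \emph{$P$-static} if $\Tor_1^{\Z[P]}(M,\Z[E])=0$ for every $P$-stable $E\subset P^\gp$.
\end{definition}

\begin{lemma}\label{lem:static}
Let $P\to Q$ be injective.
\begin{enumerate}
\item\label{T1} If $M$ is $P$-static, then $\Tor_i^{\Z[P]}(M,\Z[E])=0$ for all $i>0$ and all $P$-stable $E\subset Q^\gp$. Moreover, $M_Q$ is $Q$-static.
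\item\label{T2} If $P\to Q$ is integral, then every $Q$-static module is $P$-static.
\end{enumerate}
\end{lemma}
\begin{proof}
For \eqref{T1}, decomposing along cosets and taking colimits reduces us to a finitely generated $E\subset P^\gp$. We induct on $i$, and then on the number of generators. Write $E=E_1\cup E_2$, where $E_1$ has fewer generators and $E_2$ is a translate of $P$. The induction step follows from the exact sequence
\[
0\longrightarrow\Z[E_1\cap E_2]\longrightarrow\Z[E_1]\oplus\Z[E_2]\longrightarrow\Z[E]\longrightarrow0 .
\]
In particular $M_Q=M\otimes^{\mathbb L}_{\Z[P]}\Z[Q]$. So $\Tor_1^{\Z[Q]}(M_Q,\Z[E])=\Tor_1^{\Z[P]}(M,\Z[E])=0$ for $Q$-stable $E$.

In \eqref{T2}, the ring $\Z[Q]$ is flat over $\Z[P]$ by \cite[Proposition 4.1]{Kato89}. Hence $\Z[E]_Q=\Z[E+Q]$ for $P$-stable $E\subset P^\gp$, and flat base change for $\Tor$ applies.
\end{proof}

\begin{lemma}\label{lem:chart}
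For a quasi-coherent sheaf on $\Spec(P\to A)$, being $P$-static is strict \'etale local and independent of the chart.
\end{lemma}
\begin{proof}
The condition can be checked on the stalks $M$ over strict local rings $B=\cO_{X,x}$. Let $P'$ be the localization of $P$ at the elements invertible in $B$, and split it as $P'^\times\oplus\bM_x$. Flat base change shows that $M$ is $P$-static if and only if it is $P'$-static, if and only if it is $\bM_x$-static for the resulting section of $\mathcal M_x\to\bM_x$.

Two such sections differ by a character $\chi\colon\bM_x^\gp\to B^\times$. Now
\[
\Tor_1^{\Z[\bM_x]}(M,\Z[E])=\Tor_1^{B[\bM_x]}(M,B[E]),
\]
and twisting by the automorphism $t^u\mapsto\chi(u)t^u$ does not change the isomorphism class of $B[E]$.
\end{proof}

We may therefore speak of \emph{static} sheaves on any log scheme. By Lemma \ref{lem:static}\eqref{T1}, they are preserved by pullback along log \'etale morphisms. They are also preserved by pullback along any base change of $X_Q\to X$ with $P\to Q$ injective, since such a base change is locally of the same form.

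\begin{lemma}\label{lem:integral}
Let $U\to\Spec(P\to A)$ be integral, with $U$ affine. The sections of a static sheaf on $U$ form a $P$-static module.
\end{lemma}
\begin{proof}
Work at a geometric point $x$ of $U$ and choose a section of $\mathcal M_x\to\bM_x$. The preimage $Q$ of $\mathcal M_x$ in $P^\gp\oplus\bM_x^\gp$ is a chart near $x$. The homomorphism $P\to Q$ is injective, and it is integral because the morphism is. Apply Lemma \ref{lem:static}\eqref{T2}.
\end{proof}

\subsection{Logarithmic \'etale descent}
Over a field, the next statement is part of \cite[Theorem B]{DHKMS}.

\begin{proposition}\label{prop:descent}
If $F$ is static on $X$, then $R\Gamma(U_\lt,\up F)=R\Gamma(U_{\mathrm{Zar}},F_U)$ for every $U\in X_\lt$.
\end{proposition}
\begin{proof}
The right side is a presheaf of complexes in non-negative degrees, concentrated in degree zero on affines. So it suffices to show that it is a sheaf. The sieves along which it satisfies descent after every base change form a topology, and this topology contains the strict \'etale covers. By Lemma \ref{lem:saturate}\eqref{S3}, Kummer \'etale covers are locally refined by covers $U_n\to U$. We are left with two cases, where $U=\Spec(Q\to B)$ and $F_U$ is given by a static module $M$.

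The first is a cover $U_{Q'}\to U$ with $Q\to Q'$ Kummer. It is a torsor under the diagonalizable group $D$ dual to $Q'^\gp/Q^\gp$. Its \v Cech complex computes $H^*(D,M_{Q'})$, which is $M$ in degree zero.

The second is a log blow-up, where we may take $Q$ sharp. It is a monomorphism, so we must show that it does not change cohomology. If $\tau_1,\dots,\tau_k$ are the maximal cones, the alternating \v Cech complex
\[
0\longrightarrow\Z[Q]\longrightarrow\bigoplus_i\Z[Q_{\tau_i}]\longrightarrow\bigoplus_{i<j}\Z[Q_{\tau_i\cap\tau_j}]\longrightarrow\cdots
\]
is exact \cite[Theorem 11.3]{Kato94}. It is bounded, and its terms have no higher $\Tor$ with $M$ by Lemma \ref{lem:static}\eqref{T1}. So it stays exact after tensoring with $M$.
\end{proof}

\subsection{Statification by Gr\"obner bases}

\begin{lemma}\label{lem:poly}
If $R$ is fully Gr\"obner, then so is $R[y]$, and every finitely presented $R$-algebra is coherent.
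\end{lemma}
\begin{proof}
Given a monomial order on $R[y][x]$, order the monomials of $R[x,y]$ first by their $x$-part and then lexicographically in $y$. Let $h_1,\dots,h_m$ be a Gr\"obner basis of an ideal $I$ for this order. By division, each $f\in I$ is a sum of term multiples of the $h_i$, none of whose leading monomials exceeds that of $f$. Comparing coefficients of the leading $x$-monomial of $f$ shows that the $h_i$ are also a Gr\"obner basis over $R[y]$.

It remains to prove that $R$ is coherent. Let $\mathfrak a\subset R$ be a finitely generated ideal and let $a\in R$. For $I=(\mathfrak ax_1,\,ax_1+x_2)$ and $x_1>x_2$, the coefficients of $x_2$ in $\LT(I)$ form the ideal $(\mathfrak a:a)$. So this ideal is finitely generated, and $R$ is coherent by \cite[Theorem 2.3.2]{Glaz}.
\end{proof}

Let $G=\Z^n$. The \emph{support} of $f\in R[G]^a$ is the set of $u\in G$ such that $t^u$ occurs in some coordinate of $f$.

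\begin{lemma}\label{lem:basis}
Let $R$ be fully Gr\"obner, $W\subset G$ an order cone, and $N\subset R[G]^a$ a finitely generated submodule. There are $g_1,\dots,g_m\in N$ with supports in $W$ such that
\[
N\cap R[E]^a=\sum_iR[E]\,g_i
\]
for every $E\subset G$ with $E+\supp g_i\subset E$ for all $i$.
\end{lemma}
\begin{proof}
Write $R[G]=R[x_1^{\pm},\dots,x_n^{\pm}]$ and $S=R[x_0,\dots,x_n]$. Homogenizing polynomial generators of $N$ gives a finitely generated graded submodule $N^h\subset\bigoplus Se_j$. Each element of $N$ is, up to a monomial, the dehomogenization of a homogeneous element of $N^h$.

Order the monomials of $S[e_1,\dots,e_a]$ first by degree in $x_0,\dots,x_n$, then by the \emph{reverse} of the given order on the exponent of $x_1,\dots,x_n$, and then lexicographically in the $e_j$. This is a monomial order. Apply the hypothesis to the ideal generated by $N^h$, and take the part that is linear in the $e_j$. We obtain a finite homogeneous Gr\"obner basis $h_1,\dots,h_m$ of $N^h$. Let $g_i$ be the dehomogenization of $h_i$, divided by a monomial so that the least element of its support is $0$.

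Let $f\in N\cap R[E]^a$ be nonzero, and let $u\in E$ be the least element of its support. One step of division, applied to a homogeneous lift of $f$, replaces $f$ by $f-\sum c_it^ug_i$ with $c_i\in R$. This element is again in $N\cap R[E]^a$. Its lift has the same degree and a smaller leading monomial, so after finitely many steps we reach zero.
\end{proof}

\begin{proposition}\label{prop:statify}
Let $X=\Spec(P\to A)$, with $P$ sharp and $A$ finitely presented over a fully Gr\"obner ring. For every finitely presented $A$-module $M$, there is a subdivision of $P^\vee$ by hyperplanes such that $M_{P_\tau}$ is static for every maximal cone $\tau$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:poly}, there is a fully Gr\"obner ring $R$ such that $A$ is a finitely presented quotient of $R[P]$. Write $M$ as the cokernel of $\varphi\colon R[P]^a\to R[P]^b$. Put $G=P^\gp$ and let $N$ be the kernel of $\varphi$ over $R[G]$. It is finitely generated by Lemma \ref{lem:poly}.

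For an order cone $W\supset P$, choose $g_1,\dots,g_m$ as in Lemma \ref{lem:basis}, and let $\Sigma_W\subset W$ be the union of their supports. If $P\cup\Sigma_W\subset Q\subset G$ and $E\subset G$ is $Q$-stable, then
\[
R[E]^m\xrightarrow{\ (g_i)\ }R[E]^a\xrightarrow{\ \varphi\ }R[E]^b
\]
is exact. For $E=Q$ this is the start of a free resolution of $M_Q$. Hence
\[
\Tor_1^{\Z[Q]}(M_Q,\Z[E])=\Tor_1^{R[Q]}(M_Q,R[E])=0
\]
for all such $E$, and $M_Q$ is static.

The order cones containing $P$ form a closed subset of the compact space $\{0,1\}^G$. Containing $\Sigma_W$ is an open condition. So there are $W_1,\dots,W_k$ such that every order cone containing $P$ contains some $\Sigma_{W_j}$. Cut $P^\vee$ by the hyperplanes $u^\perp$ for all nonzero $u\in\bigcup_j\Sigma_{W_j}$.

For a maximal cone $\tau$, the monoid $P_\tau$ is sharp. It therefore lies in an order cone $W$, and $W$ contains some $\Sigma_{W_j}$. For nonzero $u\in\Sigma_{W_j}$, one of $\pm u$ is in $P_\tau$, and it cannot be $-u$. Thus $\Sigma_{W_j}\subset P_\tau$, and $M_{P_\tau}$ is static.
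\end{proof}

\section{Logarithmic coherent sheaves}
In this section we prove Theorem \ref{thm:A}, in the order \eqref{A1}$\Rightarrow$\eqref{A3}$\Rightarrow$\eqref{A4}$\Rightarrow$\eqref{A2}$\Rightarrow$\eqref{A1}.

\subsection{Coherence of the structure sheaf}

\begin{proof}[Proof of \eqref{A1}$\Rightarrow$\eqref{A3}$\Rightarrow$\eqref{A4}]
Let $\varphi\colon\cO^a\to\cO^b$ be a map over an object $U$ of $X_\lt$. We show that its kernel is of finite type. The question is local, so we may assume that $U=\Spec(P\to A)$ and that $\varphi$ is a matrix over $A$. By Proposition \ref{prop:statify}, we may also assume that the cokernel of this matrix is static. Its kernel $N\subset A^a$ is finitely generated by Lemma \ref{lem:poly}.

Let $\Spec(Q\to B)$ be a standard object over $U$. Since the cokernel is static, $(\operatorname{im}\varphi)_Q\to A_Q^b$ is injective. Hence $N_Q\to A_Q^a\to A_Q^b$ is exact, and it stays exact over $B$. After sheafification, $N$ generates the kernel of $\varphi$. This proves \eqref{A3}.

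Over a coherent sheaf of rings, the finitely presented modules are the coherent ones, and they form an abelian subcategory of all modules. This gives \eqref{A4}.
\end{proof}

\subsection{Recovering Gr\"obner bases}
We use only the existence of kernels in $\LCoh(X)$. We do not assume that they agree with kernels of sheaves.

\begin{proof}[Proof of \eqref{A4}$\Rightarrow$\eqref{A2}]
Let $W\subset G$ be an order cone and put $B=R[y][W]$. Let $N$ be the kernel of a map $\varphi\colon B^a\to B^b$. We must show that $N$ is finitely generated. Choose $P\subset W$ with $P^\gp=G$ such that $\varphi$ is defined over $A=R[y][P]$, and put $X=\Spec(P\to A)$. Let $\cK\to\cO^a$ be a kernel of $\varphi$ in $\LCoh(X)$. Its image sheaf $\cI$ is of finite type.

\medskip\noindent\textbf{Step 1: the stalks of $\cI$.}
Let $s$ be a geometric point of $\overline B=A_{\overline W}$. We claim that
\begin{equation}\label{eq:stalk}
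\cI_s=N\otimes_B\cO_s\subset\cO_s^a .
\end{equation}
By Lemma \ref{lem:points}, the ring $\cO_s$ is flat over $B$. So the right side is the kernel of $\varphi_s$, and it contains $\cI_s$.

Conversely, let $e\in N$. Let $X'\to X$ be the log blow-up on whose cones the linear functions $0$ and $-u$, for $u\in\supp e$, are totally ordered. Let $m_\tau$ be the largest of them on $\tau$. The submodules $t^{m_\tau}A_{P_\tau}\subset R[y][G]$ glue to a line bundle $L$ on $X'$. Multiplication by $e$ is a map $L\to\cO_{X'}^a$ killed by $\varphi$. Hence $\up L\to\cO^a$ factors through $\cK$.

Some $P_\tau$ is contained in $W$. For this $\tau$ we have $m_\tau=0$, because $\supp e\subset W$. Thus $e$ is a section of $\cI$ over the neighbourhood $X_{P_\tau}$ of $s$. This proves \eqref{eq:stalk}.

\medskip\noindent\textbf{Step 2: finite generation.}
On some neighbourhood $U=\Spec(Q\to C)$ of $s$, the sheaf $\cI$ is generated by vectors $k_1,\dots,k_r\in C^a$. The ring $\overline C=C\otimes_{A_Q}\overline B$ is an \'etale neighbourhood of $s$ over $\overline B$. The index of $G$ in $Q^\gp$ is invertible in $C$. So every geometric point $s'$ of $\overline C$ has $U$ as a neighbourhood, and $\cO_{s'}$ maps to the strict localization of $\overline C$ at $s'$.

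By \eqref{eq:stalk}, the submodules $N\otimes_B\overline C$ and $\sum\overline Ck_i$ of $\overline C^a$ agree over every strict localization. They are therefore equal. Finitely many of the $\Spec\overline C$ cover $\Spec\overline B$, and $\overline B$ is faithfully flat over $B$. By descent, $N$ is finitely generated.
\end{proof}

\begin{proof}[Proof of \eqref{A2}$\Rightarrow$\eqref{A1}]
Let $I=(f_1,\dots,f_k)\subset R[y_1,\dots,y_n]$ and fix a monomial order. Extend it to $G=\Z^n$, with order cone $W$. Grade $B=R[y][W]$ by $G$, giving both $y^u$ and $t^u$ degree $u$. If $f_i=\sum c_uy^u$ has leading exponent $u_i$, put
\[
\widetilde f_i=\sum c_ut^{u_i-u}y^u\in B,\qquad M=B/(\widetilde f_1,\dots,\widetilde f_k).
\]
Let $T$ be the kernel of $M\to M_G=M\otimes_BR[y][G]$, and let $\widetilde I\subset B$ be its preimage. The elements of $\widetilde I$ of degree $g$ are the sums $\sum_{u\leq g}c_ut^{g-u}y^u$ with $\sum_{u\leq g} c_uy^u\in I$. Consequently the surjection $B\to R[y]$ that kills all $t^u$ with $u>0$ maps $\widetilde I$ onto $\LT(I)$. It suffices to show that $T$ is finitely generated.

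Let $W^+$ be the order cone of the lexicographic order on $\Z\times G$, and let $z$ be the monomial of $(1,0)$. Then
\[
B^+=R[y][W^+]=B\oplus\bigoplus_{i>0}z^iR[y][G],\qquad M\otimes_BB^+=M\oplus\bigoplus_{i>0}z^iM_G .
\]
The kernel of $z$ on $M\otimes_BB^+$ is $T$. It is finitely generated over $B^+$, since $B^+$ is coherent. As $B^+$ acts on $T$ through its quotient $B$, we are done.
\end{proof}

\subsection{Models on logarithmic alterations}
The last assertions of Theorem \ref{thm:A} follow from the next proposition. Indeed, the open sets it provides cover $X$ as $p$ varies, and an open set containing all closed points of a quasi-compact scheme is the whole scheme.

\begin{proposition}\label{prop:model}
Let $X$ be fully Gr\"obner, quasi-compact, and quasi-separated. Let $\cF\in\LCoh(X)$, and let $p$ be a prime or zero. There are an open subset $X^\circ$ containing all points of characteristic $p$, a log blow-up $X'\to X^\circ$, an integer $n$ invertible on $X^\circ$, and a static finitely presented sheaf $F$ on $\sqrt[n]{X'}$ such that $\cF|_{X^\circ}\cong\up F$. If $p>0$, then $n$ can be taken prime to $p$.
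\end{proposition}
\begin{proof}
By Proposition \ref{prop:statify}, there is a finite cover $\{g_j\colon U_j\to X\}$ by affines with $\cF|_{U_j}=\up M_j$, where $M_j$ is static and finitely presented. We may assume that $\cQ_{g_j}$ is killed by a positive integer $n_j$ invertible on $U_j$. By Lemma \ref{lem:saturate}\eqref{S1}, all $g_j$ become integral over a log blow-up $X'\to X$.

Let $J$ be the set of $j$ with $p\nmid n_j$, and put $n=\prod_{j\in J}n_j$. Let $\cX$ be the $n$-th root stack of $X'[1/n]$. For $j\in J$, the morphism $U_j\times_X\cX\to\cX$ is strict \'etale by Lemma \ref{lem:saturate}\eqref{S3}. The other $U_j$ have no points of characteristic $p$. So these morphisms cover an open substack containing all points of characteristic $p$. Since $\cX\to X[1/n]$ is proper, they cover all of $\cX$ over a suitable open $X^\circ$.

Put $F=\down\cF$ on $\cX|_{X^\circ}$. This stack is covered by strict \'etale affines $U$ that map to some $U_j$. By Proposition \ref{prop:descent}, we have $F|_U=(M_j)_U$. Hence $F$ is static and finitely presented, and the counit $\up F\to\cF$ is an isomorphism over each $U$.
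\end{proof}

\begin{example}[No global model in mixed characteristic]\label{ex:global}
Let $X=\Spec(\N\to\Z)$, with $1\mapsto0$. It has no nontrivial log alterations \cite[\S1.3]{DHKMS}. On the square root stack of $X[1/2]$, consider the skyscraper sheaf $\mathbb F_3$ on which $\mu_2$ acts by the sign character. Applying $\up$ and extending by zero gives a nonzero $\cF\in\LCoh(X)$. The restriction $\down\cF$ to $X$ consists of $\mu_2$-invariants, so it vanishes. By adjunction, $\cF$ is not of the form $\up F$.
\end{example}

\section{Valuation rings}

\subsection{Generators up to bounded torsion}
Let $K$ be a field with a valuation $v\colon K^\times\to\R$ and valuation ring $V$. Let $G=\Z^n$. For $w\in\Hom(G,\R)$ and $f\in K[y][G]^a$, let $v_w(f)$ be the minimum of $v(c)+w(u)$ over the terms $c\,y^it^ue_j$ of $f$. The first lemma is a form of the existence of universal Gr\"obner bases over valued fields \cite[\S2.5]{MS}.

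\begin{lemma}\label{lem:tropical}
For every submodule $L\subset K[y][G]^a$ there are nonzero $g_1,\dots,g_m\in L$ with the following property. Each $f\in L$ has a finite set of expressions $f=\sum h_ig_i$ such that, for every $w$, one of them satisfies $v_w(h_i)+v_w(g_i)\geq v_w(f)$ for all $i$.
\end{lemma}
\begin{proof}
Homogenize as in Lemma \ref{lem:basis}, to obtain a graded submodule $L^h\subset K[z_1,\dots,z_r]^a$. Consider a total order on the group $v(K^\times)\times\Z^r$ that extends the usual order on the first factor. Compare terms $cz^ue_j$ by $(v(c),u)$ and then by $j$, and call the least term of a vector its initial term.

Suppose $b_1,\dots,b_k$ have distinct initial monomials. Then the least initial term of the $c_ib_i$ cannot cancel in $\sum c_ib_i$. So the $b_i$ are linearly independent, and
\begin{equation}\label{eq:orth}
v_w\Bigl(\sum c_ib_i\Bigr)=\min_iv_w(c_ib_i)
\end{equation}
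whenever the order refines $v_w$. Combined with Gaussian elimination, this shows that exactly $\dim L^h_d$ monomials occur as initial monomials in degree $d$.

By Dickson's lemma, the initial monomials of finitely many homogeneous elements of $L^h$ generate all the others. Each $L^h_d$ thus has a basis consisting of monomial multiples of these elements, with distinct initial monomials. The initial monomials remain distinct for every order that assigns the same initial terms to our finitely many elements. This is an open condition in the compact space of orders. So finitely many such sets of elements, with their bases, serve for all orders.

Let the $g_i$ be the dehomogenizations of all these elements. Expand a homogeneous lift of $f$ in each of the finitely many bases. Every $v_w$ is refined by some order, obtained by breaking ties lexicographically in $u$. Now \eqref{eq:orth} gives the inequality.
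\end{proof}

\begin{proposition}\label{prop:bounded}
Let $W\subset G$ be an order cone, let $B=V[y][W]$, and let $N$ be the kernel of a map $B^a\to B^b$. There are a finitely generated submodule $N_0\subset N$ and a nonzero $c\in V$ with $cN\subset N_0$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:tropical} to the kernel over $K[y][G]$. Rescale each $g_i$ by a constant and a monomial so that it lies in $B^a$ and has a term with $t$-exponent $0$. Then $g_i\in N$, and there is a nonzero $c_1\in V$ with $v_w(g_i)\leq v(c_1)$ for all $i$ and $w$. Do the same for the module of syzygies of the $g_i$ over $K[y][G]$. This gives syzygies $s_j\in B^m$ and a constant $c_2$. We show that $c_1c_2N\subset\sum Bg_i$.

Fix $f\in N$. Let $H$ be the finite set of vectors $c_1h$, where $h=(h_i)$ runs over the expressions for $f$ given by the lemma. The difference of two elements of $H$ is a syzygy, and the lemma gives finitely many expressions for it in terms of the $s_j$. Let $\Sigma\subset G$ be a finite set containing all $t$-exponents that occur in $f$, in the $s_j$, in $H$, and in these expressions, together with all sums of two of them. Choose $w$ such that, for $u\in\Sigma$, we have $w(u)\geq0$ if and only if $u\in W$. Write $v_\lambda=v_{\lambda w}$ for real $\lambda\geq0$. Then $v_\lambda(f)\geq0$ and $v_\lambda(s_j)\geq0$.

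For each $\lambda$, some $h\in H$ has $v_\lambda(h)\geq0$. For fixed $h$, this inequality defines a closed interval of $\lambda$. So there are $0=\lambda_0\leq\dots\leq\lambda_{r-1}<\lambda_r=\infty$ and $h^{(1)},\dots,h^{(r)}\in H$ with
\[
v_\lambda(h^{(l)})\geq0\qquad\text{for }\lambda_{l-1}\leq\lambda\leq\lambda_l .
\]
For $1\leq l<r$, one of the chosen expressions gives
\[
c_2\bigl(h^{(l+1)}-h^{(l)}\bigr)=\sum_jk_{lj}s_j,\qquad v_{\lambda_l}(k_{lj})\geq0 .
\]
Write $k_{lj}=k_{lj}^++k_{lj}^-$, where $k_{lj}^+$ collects the terms with exponent in $W$. Put $\sigma_l^\pm=\sum_jk_{lj}^\pm s_j$. These are syzygies, with $v_\lambda(\sigma_l^+)\geq0$ for $\lambda\geq\lambda_l$ and $v_\lambda(\sigma_l^-)\geq0$ for $\lambda\leq\lambda_l$.

Set $h=c_2h^{(1)}+\sum_l\sigma_l^-$. For every $l$ we have
\[
h=c_2h^{(l)}-\sum_{i<l}\sigma_i^++\sum_{i\geq l}\sigma_i^- .
\]
Hence $v_\lambda(h)\geq0$ for all $\lambda\geq0$. Taking $\lambda=0$ shows that $h$ has coefficients in $V$. Letting $\lambda\to\infty$ shows that its exponents, which lie in $\Sigma$, belong to $W$. So $h\in B^m$, and $\sum h_ig_i=c_1c_2f$.
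\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
We use condition \eqref{A2} of Theorem \ref{thm:A}. Coherent rings are closed under quotients by finitely generated ideals and under flat filtered colimits \cite[Chapter 2]{Glaz}. This proves \eqref{B1}, and one direction of \eqref{B2}.

Suppose that $V/c$ is fully Gr\"obner for all $c\neq0$. With the notation of Proposition \ref{prop:bounded}, put $M=B^a/N_0$. Since $B^a/N$ has no $V$-torsion, $N/N_0$ is the torsion submodule of $M$, and it is killed by $c$. It follows that $N/N_0$ injects into $M/cM$, with image the kernel of
\[
c\colon M/cM\longrightarrow M/c^2M .
\]
This kernel is finitely generated because $B/c^2$ is coherent. So $N$ is finitely generated, and $B$ is coherent.

If a dense subfield is algebraic over a discretely valued one, its valuation ring $V_0$ is a flat filtered union of discrete valuation rings. Each $V/c$ is a quotient of $V_0$ by a principal ideal, so \eqref{B1} applies. This completes the proof of \eqref{B2}.

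For \eqref{B3}, suppose first that $V$ has rank at least two. Choose nonzero nonunits $a,b$ with $b\in a^nV$ for all $n$, and let $I=(ax-1,b)\subset V[x]$. The constants in $\LT(I)$ form the ideal $I\cap V=\bigcup_n(b/a^n)V$, which is not finitely generated.

Now let $V$ have rank one. Choose nonunits $a,b$ such that $v(a)$ and $v(b)$ are linearly independent over $\Q$. Order the monomials $x_1^ix_2^j$ by their weight $iv(a)+jv(b)$. The ideal $I=(ax_1-1,bx_2-1)$ consists of the polynomials vanishing at $(1/a,1/b)$. No element of $I$ has a unit as leading coefficient, since the leading term would then strictly dominate at that point. For monomials $\mu>\mu'$, the ideal $I$ contains a binomial $c\mu-\mu'$ with $v(c)$ equal to the difference of the weights. These differences are arbitrarily small. So the leading coefficients generate the maximal ideal of $V$, which is not finitely generated. \qed

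\section{Proper pushforward}
We use the finiteness theorem in the following form \cite[Chapter I, Theorem 8.1.3]{FK}. If all finitely presented $A$-algebras are coherent, then a finitely presented sheaf on a proper $A$-scheme of finite presentation has finitely presented cohomology.

\subsection{The saturated case}\label{sec:saturated}
Let $f\colon X\to Y=\Spec(P\to A)$ be proper and of finite presentation, with $A$ fully Gr\"obner and $P$ sharp. A \emph{presentation} of $\cF\in\LCoh(X)$ consists of a finite strict \'etale cover of $X$ by affines $U$ and, for each $U$, a finite Kummer \'etale torsor $\widetilde U\to U$ under a finite \'etale diagonalizable group $D$. We require that $\cF|_{\widetilde U}=\up M$ for a static finitely presented module $M$. Presentations pull back along $Y_Q\to Y$ for any injective $P\to Q$.

\begin{proposition}\label{prop:saturated}
If $\cF$ has a presentation with every $\widetilde U\to Y$ saturated, then $R^if_*^\lt\cF\in\LCoh(Y)$ for all $i$.
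\end{proposition}
\begin{proof}
Let $F=\down\cF$ on $X$, and let $Y'=\Spec(Q\to B)$ be a standard object over $Y$.

\medskip\noindent\textbf{Step 1: a complex that computes cohomology.}
By Proposition \ref{prop:descent}, the \v Cech complex of $\cF$ for $\widetilde U\to U$ is the cochain complex of an $\cO(U)$-linear action of $D$ on $M$. Since $\widetilde U\to Y$ is saturated, the underlying scheme of $\widetilde U\times_YY'$ is the usual fibre product. Applying Proposition \ref{prop:descent} again, together with the exactness of $D$-invariants, we get
\[
R\Gamma\bigl((U\times_YY')_\lt,\cF\bigr)=(M\otimes_AB)^D=M^D\otimes_AB .
\]
The same holds for every affine strict \'etale over $U$. In particular, $F|_U$ is the quasi-coherent sheaf given by the direct summand $M^D$ of $M$. So $F$ is finitely presented. By Lemma \ref{lem:integral}, its sections over affines are $P$-static.

Let $C^\bullet$ be the alternating \v Cech complex of $F$ for a finite affine open cover of $X$. It is a bounded complex of static $A$-modules. \'Etale descent on $X$ gives
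\begin{equation}\label{eq:cech}
H^i\bigl((X\times_YY')_\lt,\cF\bigr)=H^i(X,F\otimes_AB)=H^i(C^\bullet\otimes_AB).
\end{equation}
These $B$-modules are finitely presented, by the finiteness theorem and Lemma \ref{lem:poly}.

\medskip\noindent\textbf{Step 2: descending induction.}
Suppose that $H^i(C^\bullet)$ is static for all $i>j$. For injective $P\to Q$ we have $C^\bullet_Q=C^\bullet\otimes^{\mathbb L}_{\Z[P]}\Z[Q]$. The spectral sequence
\[
\Tor_r^{\Z[P]}\bigl(H^s(C^\bullet),\Z[Q]\bigr)\Longrightarrow H^{s-r}(C^\bullet_Q)
\]
then shows that $H^i(C_Q^\bullet)=H^i(C^\bullet)_Q$ for $i\geq j$. Apply Proposition \ref{prop:statify} to $H^j(C^\bullet)$, and replace $(Y,C^\bullet)$ by $(Y_{P_\tau},C^\bullet_{P_\tau})$. The terms stay static, \eqref{eq:cech} stays valid, and the cohomology is now static in degrees $i\geq j$.

After finitely many steps all $H^i(C^\bullet)$ are static. The right side of \eqref{eq:cech} is then $H^i(C^\bullet)\otimes_AB$. Sheafifying gives $R^if_*^\lt\cF=\up H^i(C^\bullet)$.
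\end{proof}

\subsection{Tame morphisms and Kummer base change}

\begin{proof}[Proof of Theorem \ref{thm:C}\eqref{C1} and \eqref{C2}]
Work strict \'etale locally around a geometric point $y$ of $Y$, of characteristic $p\geq0$. We may assume that $Y=\Spec(P\to A)$ with $P=\bM_{Y,y}$. Apply Proposition \ref{prop:model} to $\cF$ and $p$. Since $f$ is proper, we may shrink $Y$ so that $X^\circ=X$. Replace $X$ by the log blow-up $X'$. This changes neither the topos nor properness, and it preserves tameness because the stalks of $\cQ_f$ are replaced by quotients. Now $\cF$ has a presentation with $\widetilde U=U_m$, where $m$ is invertible on $X$ and $p\nmid m$.

Apply Lemma \ref{lem:saturate}\eqref{S1} and \eqref{S2} to the morphisms $\widetilde U\to Y$. After shrinking $Y$, we obtain a subdivision of $P^\vee$ and an integer $n$ such that they all become saturated over $Y_{\frac1nP_\tau}$, for each maximal cone $\tau$. These objects cover $Y_n$. So \eqref{C1} follows from Proposition \ref{prop:saturated}.

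For \eqref{C2}, it suffices to choose $n$ invertible near $y$, since $Y_n\to Y$ is then a log \'etale cover. There is nothing to prove if $p=0$. If $P=0$, take $n=1$. Otherwise, tameness says that the stalks of $\cQ_f$ over $y$ are finite of order prime to $p$. The sheaf $\cQ_f$ is locally generated by finitely many sections, so the locus where a given integer kills it is open. By properness we may shrink $Y$ so that $\cQ_f$ is killed by an integer $e$ prime to $p$. Then $em$ kills the cokernels for the morphisms $\widetilde U\to Y$. By Lemma \ref{lem:saturate}\eqref{S3}, the choice $n=em$ makes these morphisms strict over each $Y_{\frac1nP_\tau}$, and hence saturated.
\end{proof}

\subsection{Necessity of tameness}

\begin{proof}[Proof of Theorem \ref{thm:C}\eqref{C3}]
Suppose that $f$ is not tame. For some prime $p$, there are points $x$ of characteristic $p$ with $\bM_{Y,f(x)}\neq0$ and $\cQ_{f,x}\otimes\mathbb F_p\neq0$. They form a closed subset of the locally Noetherian scheme $X$. So we may take $x$ closed. Put $y=f(x)$.

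\medskip\noindent\textbf{Step 1: the sheaf.}
Choose a nonzero map $\bM_{X,x}^\gp\to\mathbb F_p$ that vanishes on the image of $\bM_{Y,y}$. Lift it to $\Z$, and add $p$ times a sufficiently positive linear form. We obtain a local homomorphism $\rho\colon\bM_{X,x}\to\N$ that is not divisible by $p$. Its restriction $\lambda$ to $\bM_{Y,y}$ is nonzero and divisible by $p$.

For any sufficiently large finite extension $k$ of the residue field of $x$, the homomorphism $\rho$ is induced by a finite morphism
\[
g\colon T=\Spec(\N\to k)\longrightarrow X
\]
from a standard log point. The morphism $g$ is tame, so $g_*^\lt\cO_{T_\lt}\in\LCoh(X)$ by \eqref{C2}. Put $h=f\circ g$. We will show that $h_*^\lt\cO_{T_\lt}$ is not of finite type, provided $k$ is large enough.

\medskip\noindent\textbf{Step 2: reduction to rank one.}
After enlarging $k$, the morphism $h$ lifts to a strict \'etale affine neighbourhood $Y_0$ of $y$ with chart $P=\bM_{Y,y}$. It lifts further to $Y'=(Y_0)_Q$, where $Q=\{u\in P^\gp:\lambda(u)\geq0\}$. Splitting off the units of $Q$ gives $Y'=\Spec(\N\to A)$. Let $e\Z$ be the image of $\lambda^\gp$, so that $p\mid e$. After adjoining to $k$ an $e$-th root of a unit, the lift $h'\colon T\to Y'$ has chart $e\colon\N\to\N$.

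The morphism $Y'\to Y_0$ is a monomorphism, so $T$ is open and closed in $T\times_YY'$. Thus $\mathcal G=h'^{\lt}_*\cO_{T_\lt}$ is a direct summand of the restriction of $h_*^\lt\cO_{T_\lt}$ to $Y'$. It suffices to show that $\mathcal G$ is not of finite type.

\medskip\noindent\textbf{Step 3: the stalk.}
Let $A^{\mathrm{sh}}$ be a strict localization of $A$ at the image of $T$, and put $\Lambda=\Z_{(p)}\cap\Q_{\geq0}$. Section \ref{sec:points}, with $W=\N$, gives a point $s$ with $\cO_s=A^{\mathrm{sh}}\otimes_{\Z[\N]}\Z[\Lambda]$.

For $n$ prime to $p$ we have $T\times_{Y'}Y'_n=T_{Q_n}$. Here $Q_n$ is the saturated pushout of $e\colon\N\to\N$ and $\N\subset\frac1n\N$. Its quotient by torsion is the non-negative part of $\Z+\frac en\Z$, and the union of these quotients is $\Lambda$. Every module is static for the chart $\N$, because $\Z[E]$ is flat for each $\N$-stable $E\subset\Z$. So Proposition \ref{prop:descent} gives
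\[
\mathcal G_s=\varinjlim_n\bigl(k\otimes_{\Z[\N]}\Z[Q_n]\bigr)\otimes_AA^{\mathrm{sh}} .
\]
This ring surjects onto $L=k'[\Lambda]/(t)$, where $k'$ is a residue field of $k\otimes_AA^{\mathrm{sh}}$. The ring $\cO_s$ acts on $L$ through $k'[p\Lambda]$.

In a finitely generated $k'[p\Lambda]$-submodule of $L$, the exponents that occur and lie outside $p\Lambda$ are bounded away from zero. But $L$ contains nonzero monomials with arbitrarily small exponent outside $p\Lambda$. Hence $\mathcal G_s$ is not finitely generated over $\cO_s$.
\end{proof}

\end{document}
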